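# The decisiveness criterion by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Brihaye, Randour, Rivière and Vandenhove gave a general criterion for decisiveness of a Markov chain on an arbitrary measurable space. Their proof rests on Lévy's zero-one law. We prove the full criterion with one counting inequality, using only the Markov property at fixed times and countable additivity. As a supplement, we derive their decidability theorem for stochastic hybrid systems without the theory of abstractions.

## 1. The theorem and its history

Let $\kappa$ be a Markov kernel on a measurable space $(S,\Sigma)$, also called a *stochastic transition system*. Write $\mathbb P_\mu$ for the law of the chain $X_0,X_1,\dots$ with initial distribution $\mu$. Fix $B\in\Sigma$ and put
$$T=\inf\{k\ge0:X_k\in B\},\qquad \widetilde B=\{s:\mathbb P_{\delta_s}(T<\infty)=0\}.$$
The set $\widetilde B$ is measurable because each function $s\mapsto\mathbb P_{\delta_s}(T\le k)$ is. The chain is *decisive with respect to $B$* if, from every initial distribution, it almost surely visits $B\cup\widetilde B$.

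A *pattern* is a sequence $\mathcal A=(A_0,\dots,A_n)$ of measurable sets, with $n\ge0$. The event that an *occurrence* of $\mathcal A$ starts at time $k$ is
$$O_k=\{X_k\in A_0,\ \dots,\ X_{k+n}\in A_n\}.$$
The pattern *recurs* if infinitely many $O_k$ hold. When $\mathbb P_\nu(O_0)>0$, let $\nu_{\mathcal A}$ be the law of $X_n$ under $\mathbb P_\nu(\,\cdot\mid O_0)$.

In [4], $\nu_{\mathcal A}$ is defined by conditioning $\nu$ on $A_0$, applying $\kappa$, conditioning on $A_1$, and so on. The definitions agree. Both normalize the measure
$$D\mapsto\int_{A_0}\nu(ds_0)\int_{A_1}\kappa(s_0,ds_1)\cdots\int_{A_n}\kappa(s_{n-1},ds_n)\,\mathbf 1_D(s_n),$$
and both make sense exactly when it is nonzero.

**Theorem 1** (Decisiveness criterion [4, Section 2.3]). *Let $(\mathcal A_j)$ be a finite or countable family of patterns, and let $p>0$. Assume that for every distribution $\nu$:*

1. *$\mathbb P_\nu$-almost surely, some $\mathcal A_j$ recurs.*
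2. *Whenever $\nu_{\mathcal A_j}$ is defined and $\nu_{\mathcal A_j}(\widetilde B)<1$, the distribution $\nu_j^*=\nu_{\mathcal A_j}(\,\cdot\mid S\setminus\widetilde B)$ satisfies $\mathbb P_{\nu_j^*}(T<\infty)\ge p$.*

*Then the chain is decisive with respect to $B$.*

### Previous results

Abdulla, Ben Henda and Mayr [1] introduced decisiveness. They treated countable chains that have a finite attractor or are globally coarse. Bertrand, Bouyer, Brihaye and Carlier [3, Proposition 36] treated general state spaces. They needed the probability $p$ to be attained within a uniformly bounded number of steps, and left open whether that bound could be dropped.

Theorem 1 is due to [4], and the proof in Appendix B there is the simplest I know. With help credited to referees, it replaced a much longer argument by the same authors. It has four steps:

- Modify the chain so that $B$ is absorbing.
- Identify the conditional expectations of shift-invariant events.
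- Apply Lévy's zero-one law to settle patterns with $n=0$.
- Adapt the argument to longer patterns through a second family of $\sigma$-algebras. This step is given only in outline.

Later work such as [2, 6] concerns countable chains and algorithms.

The essential content of the case $n=0$ is classical. A chain that visits $A$ infinitely often almost surely visits $B$, provided the probability of reaching $B$ is bounded away from zero on $A$. See Chung's account of Doeblin's theory [5], or [8, Theorem 9.1.3], where the proof again uses martingale convergence.

### What is new

The contribution is the proof in Section 2. It needs none of the four steps above and treats all pattern lengths at once. It uses no martingale, zero-one law, strong Markov property or auxiliary chain, and it conditions only on events of positive probability.

Longer patterns are harder because their occurrences can overlap. Whether an occurrence is the first one may still be unknown when it starts, so the hypothesis cannot be applied to the first occurrence. We instead count **all occurrences that start no later than the first one ends**. Eligibility for this count is known at the starting time, and the count is at most $n+1$.

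For $n=0$ this reduces to the standard first-entrance decomposition, for which I claim no novelty.

## 2. The proof

We use the Markov property in its elementary form. Let $C\in\sigma(X_0,\dots,X_k)$ have positive probability. Then, given $C$, the sequence $X_k,X_{k+1},\dots$ has law $\mathbb P_\nu$, where $\nu$ is the law of $X_k$ given $C$.

**Lemma 2.** *Let $\mathcal A=(A_0,\dots,A_n)$ and $p>0$. Suppose that $\mathbb P_{\nu_{\mathcal A}}(T<\infty)\ge p$ whenever $\nu_{\mathcal A}$ is defined. Then, from every initial distribution, the event*
$$W=\{T=\infty\text{ and }\mathcal A\text{ recurs}\}$$
*has probability zero.*

*Proof.* Fix an initial distribution and write $\mathbb P$ for the law of the chain. For every $k$ and every $C\in\sigma(X_0,\dots,X_k)$,
$$p\,\mathbb P(C\cap O_k)\le\mathbb P\bigl(C\cap O_k\cap\{T<\infty\}\bigr).\tag{1}$$
Indeed, assume $\mathbb P(C\cap O_k)>0$ and let $\nu$ be the law of $X_k$ given $C$. By the Markov property at time $k$, the law of $X_{k+n}$ given $C\cap O_k$ is $\nu_{\mathcal A}$. By the Markov property at time $k+n$, the chain then goes on to visit $B$ with conditional probability at least $p$.

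Fix $N\ge0$. For $k\ge N$, put
$$C_k=\{T\ge N\}\setminus\bigcup_{N\le i<k-n}O_i\ \in\ \sigma(X_0,\dots,X_k),$$
and let $Z=\sum_{k\ge N}\mathbf 1_{C_k\cap O_k}$.

If $T<N$, or if no occurrence starts at a time $\ge N$, then $Z=0$. Otherwise, let $f$ be the first such starting time. Then $Z$ counts the occurrences that start in $\{f,\dots,f+n\}$. Hence
$$\mathbf 1_W\le Z\le(n+1)\,\mathbf 1_{\{T\ge N\}}.$$
Summing (1) over $k\ge N$, with $C=C_k$, gives the middle inequality in
$$p\,\mathbb P(W)\ \le\ p\,\mathbb E[Z]\ \le\ \mathbb E\bigl[Z\,\mathbf 1_{\{T<\infty\}}\bigr]\ \le\ (n+1)\,\mathbb P(N\le T<\infty).\tag{2}$$
The events $\{N\le T<\infty\}$ decrease to $\emptyset$ as $N\to\infty$. So $\mathbb P(W)=0$. ∎

*Proof of Theorem 1.* Let $\mathcal A'_j$ be $\mathcal A_j$ with $\widetilde B$ removed from its last set. Then $\nu_{\mathcal A_j'}=\nu_j^*$, and one side is defined exactly when the other is. By assumption 2, Lemma 2 applies to each $\mathcal A'_j$.

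By assumption 1, almost every run that avoids $B\cup\widetilde B$ has $T=\infty$ and some recurring $\mathcal A'_j$. Such runs lie in a countable union of null sets. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. Two remarks

**Weaker hypotheses suffice.** The proof treats each pattern separately, so $p$ may depend on $j$. To obtain the conclusion for one initial distribution $\mu$, assumption 1 is needed only for $\nu=\mu$.

**The factor $n+1$ has the right order.** With $N=0$ we have $Z\ge1$ whenever the pattern occurs at all. So under the hypothesis of Lemma 2, inequality (2) also gives
$$p\,\mathbb P(\mathcal A\text{ occurs})\le(n+1)\,\mathbb P(T<\infty).\tag{3}$$
If one could simply restart the chain after the first occurrence, (3) would hold without the factor $n+1$. The following example shows that it does not.

Let $n\ge2$. Take states $g_0,\dots,g_n$ and $b_1,\dots,b_{n+1}$, with $g_n$ and $b_{n+1}$ absorbing. For $i\le n$, the chain moves from $b_i$ to $b_{i+1}$. For $i<n$, it moves from $g_i$ to $b_1$ with probability $1/(n+1-i)$, and to $g_{i+1}$ otherwise. Put
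$$B=\{g_n\},\quad A_0=\{g_0,\dots,g_n\},\quad A_1=\dots=A_{n-1}=S,\quad A_n=\{g_n,b_n\}.$$
From $g_i$ with $i<n$, the events $X_n=g_n$ and $X_n=b_n$ both have probability $1/(n+1-i)$. From $g_n$, the first is certain. So the hypothesis of Lemma 2 holds with $p=1/2$.

From $g_0$ the pattern occurs almost surely: it starts either at $g_n$ or at the last $g_i$ visited. Yet $\mathbb P(T<\infty)=1/(n+1)$. Thus the factor in (3) cannot be smaller than $(n+1)/2$.

## 4. The application to hybrid systems

We now recover the main application in [4]: decisiveness of cycle-reset systems and decidability of their qualitative reachability problems.

A *stochastic hybrid system* has a finite directed multigraph with set of locations $L$, and state space $S=L\times\mathbb R^d$. We identify a location $\ell$ with $\{\ell\}\times\mathbb R^d$. A step from a state $s$ has three stages:

1. Draw a delay $\tau$ from the set $I(s)$ of allowed delays, and follow the flow to a state $s+\tau$.
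2. Draw an edge $e$. Exactly the edges enabled at $s+\tau$ have positive probability.
3. Move to the target location of $e$ and draw a new valuation from a reset law. This law and its reset set depend on $e$ and $s+\tau$.

Enabledness and $I(s)$ are given by first-order formulas in the flows, invariants, guards and reset sets [4, Section 3].

Thus $\kappa=\sum_e\kappa_e$, where $\kappa_e(s,\cdot)$ is carried by the target of $e$ and vanishes unless $s$ lies in the source of $e$. An edge is *strong* if its reset law is a fixed distribution $\eta_e$. In that case $\kappa_e(s,\cdot)=w_e(s)\eta_e$, where $w_e(s)$ is the probability of taking $e$. The system is *cycle-reset* if the non-strong edges form an acyclic graph.

**Corollary 3** ([4]). *A cycle-reset system is decisive with respect to every measurable set $B$.*

*Proof.* We follow the deduction in [4]. Take as patterns the pairs of locations $(\ell,\ell')$ with no non-strong edge from $\ell$ to $\ell'$. By acyclicity, every run contains infinitely many occurrences of these finitely many patterns, so one of them recurs.

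When defined, $\nu_{(\ell,\ell')}$ is a convex combination of the $\eta_e$. Its conditioning on $S\setminus\widetilde B$ is therefore a convex combination of those $\eta_e(\,\cdot\mid S\setminus\widetilde B)$ that are defined. There are finitely many of these, and from each the chain reaches $B$ with positive probability. Apply Theorem 1 with $p$ the least of these probabilities, or with $p=1$ if there are none. ∎

Say that a distribution on $\mathbb R^r$ *fills* $Y$ in either of two cases:

- $Y$ is finite and the distribution is equivalent to counting measure on $Y$.
- $Y$ has positive Lebesgue measure and the distribution is equivalent to Lebesgue measure restricted to $Y$.

**Theorem 4** ([4, Section 5.1]). *Let $\mathcal M=(\mathbb R,<,+,\dots)$ be an o-minimal structure with decidable theory. Consider a cycle-reset system whose flows, invariants, guards, reset sets and target $B$ are given by formulas of $\mathcal M$. Assume that:*

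- *the delay law at each state $s$ fills $I(s)$;*
- *each reset law fills its reset set;*
- *the initial distribution $\mu$, conditioned on any location of positive mass, fills a given definable set.*

*Then one can decide whether $\mathbb P_\mu(T<\infty)=0$ and whether $\mathbb P_\mu(T<\infty)=1$.*

The proof in [4] constructs a finite abstraction and invokes soundness and transfer theorems for abstractions. We keep its definability argument (Step 1) and replace the rest by a backward search. Step 3 is the usual use of decisiveness, as in [1, 3].

*Proof. Step 1: predecessors are computable.* We use one standard fact [7, Proposition 1.1 and Remark 2.1]. A subset of $\mathbb R^r$ definable with parameters in an o-minimal structure is Borel, and it has positive Lebesgue measure exactly when its interior is nonempty.

Hence, if $\rho$ fills a definable set $Y$ and $D$ is definable,
$$\rho(D)>0\iff \operatorname{int}(Y\cap D)\ne\emptyset\ \text{ or }\ \bigl(\operatorname{int}Y=\emptyset\text{ and }Y\cap D\ne\emptyset\bigr).\tag{4}$$
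The right side is first-order, uniformly in the parameters. In particular, we can decide whether $\mu(D)>0$ from a formula for $D\subseteq S$.

Put $\operatorname{Pre}_e(D)=\{s:\kappa_e(s,D)>0\}$. A state $s$ lies in this set exactly when its delay law gives positive mass to
$$\{\tau: e\text{ is enabled at }s+\tau\text{, and its reset law there gives }D\text{ positive mass}\}.$$
Two uses of (4) therefore turn a formula for $D$ into a formula for $\operatorname{Pre}_e(D)$.

*Step 2: backward search terminates.* For definable $C,D\subseteq S$, put
$$R_0=D,\qquad R_{i+1}=D\cup\Bigl(C\cap\bigcup_e\operatorname{Pre}_e(R_i)\Bigr).$$
By induction, $R_i$ consists of the states from which, with positive probability, the chain reaches $D$ within $i$ steps while staying in $C$ beforehand. These sets increase. Write $R(C,D)$ for their union.

If $e$ is strong, then $\operatorname{Pre}_e(R_i)$ increases with $i$ and equals either $\emptyset$ or $\{w_e>0\}$. So it is eventually constant. For any other edge, $\operatorname{Pre}_e(R_i)$ depends only on the part of $R_i$ in the target of $e$. By induction on the length of the longest path of non-strong edges starting at $\ell$, each sequence $R_i\cap\ell$ is eventually constant.

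We can therefore compute a formula for $R(C,D)$ by iterating until $R_{i+1}=R_i$, which is a decidable test.

*Step 3: the two tests.* We have $\widetilde B=S\setminus R(S,B)$, and
$$\mathbb P_\mu(T<\infty)=0\iff\mu\bigl(R(S,B)\bigr)=0.$$
By Corollary 3, almost every run that avoids $B$ reaches $\widetilde B$. Conversely, by the Markov property, almost every run that reaches $\widetilde B$ before $B$ avoids $B$ forever. Hence
$$\mathbb P_\mu(T<\infty)=1\iff\mu\bigl(R(S\setminus B,\widetilde B)\bigr)=0.$$
Both right-hand sides are decidable by Steps 1 and 2. ∎
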